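\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\G{{\mathcal G}}
\def\A{{\mathcal A}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Distinct distances for points lying on arbitrary curves in $\R^d$---an inverse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, up to polynomial losses, the point sets on two curves in $\R^d$ that span few distinct distances. The curves need not be algebraic, or even differentiable. Let $P_1,P_2$ be $n$-point sets, each with at most $L$ points on any hyperplane, and each lying on a curve that has at most $L$ points on any sphere centered in the other set. We show that if $P_1\times P_2$ spans at most $Ln$ distances, then both sets split into $L^{O(1)}$ pieces of orbits of one abelian group, which acts on each side by affine maps and preserves the distances between the sides. All the pieces are cut out by a single set of small doubling. Conversely, every such configuration spans at most $L^{O(1)}n$ distances. When $P_1=P_2$, the group consists of isometries. These results follow from a theorem of Elekes--R\'onyai type for matrices of bounded rank, which has no algebraic or analytic hypothesis. The proof turns short stretches of the curve into rigid frames, and then uses the structure of approximate subgroups of linear groups.
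\end{abstract}

\section{Introduction}
Erd\H os~\cite{Erd} asked how few distinct distances can be spanned by $n$ points in $\R^d$. The exponent is now known, by work of Guth and Katz~\cite{GK} for $d=2$, of Tidor, Yu, and Zakharov~\cite{TYZ} for $d=3$, and by a recent preprint~\cite{OAI} for all $d\ge3$. Far less is known about the inverse problem, which is to describe the sets that span few distances; see Sheffer's survey~\cite[Section 2]{Sheffer}.

The inverse problem is best understood for points on algebraic curves. Elekes and R\'onyai~\cite{ER} proved that two $n$-point sets on two lines in the plane span superlinearly many distances, unless the lines are parallel or orthogonal. Sharir, Sheffer, and Solymosi~\cite{SSS} obtained the bound $\Omega(n^{4/3})$, and Pach and De Zeeuw~\cite{PdZ} extended it to pairs of constant-degree plane curves, with concentric circles as the only further exception. For one constant-degree curve in $\R^d$, Charalambides~\cite{Char} found that the exceptions are the algebraic helices, and Raz~\cite{Raz} raised his exponent from $5/4$ to $4/3$. Solymosi and Zahl~\cite{SZ} later improved $4/3$ to $3/2$. Baer-Erenfeld and Raz~\cite{BR} proved the bound $\Omega(n^{3/2})$ for two constant-degree irreducible curves in $\R^d$, neither of which lies in a hyperplane or a quadric. They conjectured that, outside hyperplanes, only helices are exceptional.

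All of these results suggest that few distances must come from a commutative group of symmetries. Their proofs, however, need an equation for the curve, as do the extensions to Pfaffian curves~\cite{NS} and to o-minimal structures~\cite{CPS}. The higher-dimensional Elekes--Szab\'o theory~\cite{ES,BB} does not remove this need. It treats relations between varieties of equal dimension, whereas an arbitrary curve may be Zariski dense in $\R^d$ and a distance is a single number.

In this paper we prove the principle without any such assumption, and we describe the point sets themselves. By a \emph{curve} we mean the image of an interval under a continuous injective map. Throughout, $L\ge2$ is a parameter that may grow with $n$, and $C$ is a constant that depends only on $d$. Groups are written multiplicatively. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $P_1\subset\gamma_1$ and $P_2\subset\gamma_2$ be $n$-point sets on two curves in $\R^d$. Assume that no hyperplane contains more than $L$ points of either set, and that each curve meets every sphere centered at a point of the other set in at most $L$ points. Suppose that $P_1\times P_2$ spans at most $Ln$ distinct distances.

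Then there exist an abelian group $H$, two actions of $H$ on $\R^d$ by affine maps, and a set $T\subset H$ with $|TT^{-1}|\le L^Cn$, such that
\[
P_1=\bigcup_{k}T_k\cdot a_k\quad\text{(first action)},\qquad
P_2=\bigcup_{l}T'_l\cdot b_l\quad\text{(second action)},
\]
where each union has at most $L^C$ terms, $T_k,T'_l\subset T$, and $a_k,b_l\in\R^d$. Moreover, for $s\in T_k$ and $t\in T_l'$, the distance between $s\cdot a_k$ and $t\cdot b_l$ depends only on $k$, $l$, and $t^{-1}s$.
\end{theorem}

Any pair of sets of this form spans at most $L^{3C}n$ distances. The theorem is therefore an equivalence up to the value of the exponent, and it accounts for every point of both sets. For a single set the symmetries are isometries, and only a part of the set has to lie on a curve.

\begin{theorem}\label{thm:one}
Let $P$ be a set of $n$ points in $\R^d$, at most $L$ on any hyperplane, that spans at most $Ln$ distinct distances. Assume that at least $n/L$ of the points lie on a curve that meets every sphere centered at a point of $P$ in at most $L$ points. Then there exist an abelian group $H$ of isometries of $\R^d$ and a set $T\subset H$ with $|TT^{-1}|\le L^Cn$, such that $P$ is covered by at most $L^C$ sets of the form $T\cdot p$.
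\end{theorem}

The converse holds here too. In Section~\ref{sec:discussion} we show that helices, that is, orbits of one-parameter groups of isometries, are not enough in either theorem.

We also obtain a superlinear bound in the style of~\cite{BR}, in which the first curve is not assumed to be algebraic and the second curve is dropped altogether. A \emph{quadric} is the zero set of a nonzero polynomial of degree at most two.

\begin{corollary}\label{cor:super}
For each $d$ there is $c>0$ such that the following holds for large $n$. Let $P_1$ be a set of $n$ points on a curve in $\R^d$ that meets every quadric, and every nontrivial translate of itself, in at most $n^c$ points. Let $P_2$ be any set of $n$ points in $\R^d$ with at most $n^c$ on a hyperplane. Then $P_1\times P_2$ spans more than $n^{1+c}$ distinct distances.
\end{corollary}

We do not compute $c$ or $C$, and for constant-degree algebraic curves we do not improve the exponent $3/2$.

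Behind these results is a statement about matrices of bounded rank.

\begin{theorem}\label{thm:matrix}
Let $M$ be an $n\times n$ matrix with distinct rows and distinct columns, of the form
\[
M_{ij}=\langle x_i,y_j\rangle+\alpha_i+\beta_j,\qquad x_i,y_j\in\R^d,\quad \alpha_i,\beta_j\in\R .
\]
Assume that no hyperplane contains $x_i$ for more than $L$ indices $i$, or $y_j$ for more than $L$ indices $j$. Assume also that, for every $j$ and every $t\in\R$, there are at most $L$ indices $i$ for which $t$ lies weakly between $M_{ij}$ and $M_{i+1,j}$. Suppose that at least $n^2/L$ entries of $M$ belong to a set of at most $Ln$ numbers.

Then $M$ has a submatrix of the form $\big(\varphi(t^{-1}s)\big)_{s,t\in S}$, where $S$ is a subset of an abelian group $H$ with $|S|\ge n/L^C$ and $|SS^{-1}|\le L^Cn$, and $\varphi$ is a matrix coefficient of a $(d+2)$-dimensional representation of $H$.
\end{theorem}

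The Elekes--R\'onyai theorem concerns the matrices $\big(f(a_i,b_j)\big)$ with $f$ a polynomial. Theorem~\ref{thm:matrix} allows any $f(a,b)=\sum_{k\le d}u_k(a)v_k(b)$ with continuous $u_k,v_k$, as long as nontrivial linear combinations of $1,u_1,\dots,u_d$, and of $1,v_1,\dots,v_d$, have few zeros.

\paragraph{Sketch of proof.} Sort the distances. As a point moves along the curve, the rank of its distance to a fixed point changes slowly on average. This is the proximity principle of Solymosi and Zahl~\cite{SZ}. We apply it to \emph{frames}, which are affinely independent $(d+1)$-tuples taken from short stretches of the curve. The vector of distances from a point to a frame then usually lies in a set of size $L^{O(1)}n$. As in the rigidity arguments of~\cite{BoRo,Char,BR}, this vector determines the position of the point relative to the frame. Frames can be identified with elements of a linear group, and a packing argument shows that these elements have few quotients. By theorems of Tao~\cite{Tao} and of Breuillard, Green, and Tao~\cite{BGT}, many of them lie in one coset of a nilpotent group. The assumption on hyperplanes then forces commutativity. Here we use a pigeonhole argument on conjugates, of the kind introduced by Helfgott~\cite{Helf}; that general position leads to abelian groups is also a theme of~\cite{BB}. Finally, a variant of Ruzsa's covering argument (see~\cite[Section 2.4]{TV}) extends the structure to all the points.

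\paragraph{Organization of the paper.} Section~\ref{sec:pre} collects the tools. In Section~\ref{sec:core} we prove a stronger form of Theorem~\ref{thm:matrix}, and in Section~\ref{sec:dist} we deduce the results on distances. Section~\ref{sec:discussion} contains two examples and an open problem.

\section{Preliminaries and preparation for the proof}\label{sec:pre}

\subsection{Approximate groups}
A finite subset $\A$ of a group is a \emph{$K$-approximate group} if $1\in\A=\A^{-1}$ and $\A^2$ is covered by $K$ left translates of $\A$. In that case $|\A^k|\le K^{k-1}|\A|$ for all $k\ge1$. We use two published results, in which $K\ge2$. The first is the noncommutative Balog--Szemer\'edi--Gowers theorem.

\begin{theorem}[{Tao~\cite[Theorem 5.4]{Tao}}]\label{thm:bsg}
Let $\Gamma$ be a finite subset of a group, and suppose that $g_1^{-1}g_2=g_3^{-1}g_4$ has at least $|\Gamma|^3/K$ solutions in $\Gamma$. Then there are a $K^{O(1)}$-approximate group $\A$ with $|\A|\le K^{O(1)}|\Gamma|$ and an element $g$ such that $|\Gamma\cap\A g|\ge K^{-O(1)}|\Gamma|$.
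\end{theorem}

\begin{theorem}[{Breuillard, Green, and Tao~\cite[Theorem 2.5]{BGT}}]\label{thm:bgt}
Every $K$-approximate subgroup of $\GL_r(\C)$ is covered by $K^{O_r(1)}$ right cosets of a nilpotent subgroup.
\end{theorem}

We also need two standard counting facts.

\begin{lemma}\label{lem:pack}
Let $E_1,\dots,E_R$ be subsets of a finite set $\Pi$, each of size at least $k$, any two of which share at most $L$ elements. If $k^2\ge2L|\Pi|$, then $R\le2|\Pi|/k$.
\end{lemma}
\begin{proof}
We may assume that all the sets have the same size $k$. By the Cauchy--Schwarz inequality,
$(Rk)^2/|\Pi|\le\sum_{i,j}|E_i\cap E_j|\le Rk+R^2L$. The last term is at most half of the left-hand side.
\end{proof}

Let $S$ be a finite subset of an abelian group. We call $h$ \emph{popular for $S$} if it has at least $|S|^2/(2|SS^{-1}|)$ representations $h=s's^{-1}$ with $s,s'\in S$.

\begin{lemma}\label{lem:pop}
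There is $s\in S$ such that $s's^{-1}$ is popular for at least half of the elements $s'\in S$.
\end{lemma}
\begin{proof}
Fewer than $|S|^2/2$ pairs $(s,s')$ have a quotient that is not popular.
\end{proof}

\subsection{Weighted points and frames}
In $\R^{d+2}=\R^d\times\R\times\R$, put $e=(0,1,0)$ and $f=(0,0,1)$, and let
\[
\Omega_1=\{(x,\alpha,1): x\in\R^d,\ \alpha\in\R\},\qquad
\Omega_2=\{(y,1,\beta): y\in\R^d,\ \beta\in\R\}.
\]
We call the elements of these sets \emph{weighted points}, and we call $x$ and $y$ their \emph{positions}. The inner product of $(x,\alpha,1)$ and $(y,1,\beta)$ is $\langle x,y\rangle+\alpha+\beta$.

Consider the group
\[
\G=\{g\in\GL_{d+2}(\R): ge=e,\ g^{\top}f=f\}.
\]
It acts on $\Omega_1$ by $\xi\mapsto g\xi$, and on $\Omega_2$ by $\eta\mapsto (g^{\top})^{-1}\eta$. For $\eta\in\Omega_2$ we abbreviate the latter to $g\eta$. Thus
\begin{equation}\label{eq:inv}
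\langle g\xi,g\eta\rangle=\langle\xi,\eta\rangle\qquad(g\in\G,\ \xi\in\Omega_1,\ \eta\in\Omega_2).
\end{equation}
The two actions have the form
\begin{equation}\label{eq:form}
g(x,\alpha,1)=\big(g_1(x),\,\alpha+\ell_1(x),\,1\big),\qquad
g(y,1,\beta)=\big(g_2(y),\,1,\,\beta+\ell_2(y)\big),
\end{equation}
where $g_1,g_2$ are invertible affine maps of $\R^d$ and $\ell_1,\ell_2$ are affine functions. The roles of $\Omega_1$ and $\Omega_2$ are symmetric.

\begin{defin}
A \emph{frame} in $\Omega_i$ is an ordered $(d+1)$-tuple of weighted points whose positions are affinely independent.
\end{defin}

\begin{lemma}\label{lem:frame}
For $i=1,2$, the group $\G$ acts simply transitively on the frames in $\Omega_i$. A weighted point on the other side is determined by its $d+1$ inner products with a given frame.
\end{lemma}
\begin{proof}
By symmetry, take $i=1$. A frame together with $e$ is a basis of $\R^{d+2}$. Hence exactly one linear map fixes $e$ and sends one given frame to another. This map preserves the last coordinate on a basis, so it belongs to $\G$. The second claim holds because $\langle e,\eta\rangle=1$ for all $\eta\in\Omega_2$.
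\end{proof}

\subsection{A criterion for commutativity}
\begin{lemma}\label{lem:comm}
Let $\lambda_1,\dots,\lambda_d,\mu_1,\dots,\mu_d\in\G$, with every $\lambda_k$ commuting with every $\mu_l$. Suppose that $(\xi,\lambda_1\xi,\dots,\lambda_d\xi)$ and $(\xi',\mu_1\xi',\dots,\mu_d\xi')$ are frames, for some $\xi,\xi'\in\Omega_1$. Then the group $H$ of all elements of $\G$ that commute with these $2d$ elements is abelian.
\end{lemma}
\begin{proof}
The matrix $\varepsilon=ef^{\top}$ commutes with all of $\G$ and maps $\Omega_1$ to $e$. So the two polynomials
\[
\det(v,\lambda_1v,\dots,\lambda_dv,\varepsilon v)\quad\text{and}\quad\det(v,\mu_1v,\dots,\mu_dv,\varepsilon v)
\]
are nonzero at $v=\xi$ and at $v=\xi'$, respectively. Fix $v\in\R^{d+2}$ at which both are nonzero.

Let $h\in H$. Then $hv=bv$ for some linear combination $b$ of the matrices $1,\mu_1,\dots,\mu_d,\varepsilon$. The matrix $h-b$ kills $v$ and commutes with $\lambda_1,\dots,\lambda_d,\varepsilon$. It therefore kills a basis, and $h=b$. Every element of $H$ commutes with $b$, and hence with $h$.
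\end{proof}

\section{Proof of Theorem~\ref{thm:matrix}}\label{sec:core}
Let $X=(\xi_1,\xi_2,\dots)$ be a sequence of at most $n$ distinct points of $\Omega_1$. Let $Y$ be a set of at most $n$ points of $\Omega_2$, and let $\Delta$ be a set of at most $Ln$ real numbers. We consider three conditions.
\begin{enumerate}[label=(H\arabic*)]
\item No hyperplane contains the positions of more than $L$ points of $X$, or of more than $L$ points of $Y$.
\item For every $\eta\in Y$ and $t\in\R$, there are at most $L$ indices $i$ for which $t$ lies weakly between $\langle\xi_i,\eta\rangle$ and $\langle\xi_{i+1},\eta\rangle$.
\item At least $n^2/L$ pairs $(\xi,\eta)\in X\times Y$ satisfy $\langle\xi,\eta\rangle\in\Delta$.
\end{enumerate}
By (H1), any set of more than $L$ points of $X$, or of $Y$, contains a frame. Condition (H2) passes to subsequences of $X$. It also implies that, for fixed $\eta\in Y$, the product $\langle\xi_i,\eta\rangle$ takes each value at most $L+1$ times.

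\begin{theorem}\label{thm:core}
Assume {\rm(H1)--(H3)}. Then there exist an abelian subgroup $H\le\G$ and a set $S\subset H$ such that, with $T=SS^{-1}$, we have $|S|\ge n/L^C$, $|T^4|\le L^Cn$, and the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item There are $\xi_0\in\Omega_1$ and $\eta_0\in\Omega_2$ such that $s\mapsto s\xi_0$ and $s\mapsto s\eta_0$ map $S$ injectively into $X$ and into $Y$, respectively.
\item If all the inner products between $X$ and $Y$ lie in $\Delta$, then $Y$ is covered by at most $L^C$ sets $T\eta$ with $\eta\in Y$.
\item If, in addition, $Y$ can be ordered so that {\rm(H2)} holds with the roles of $X$ and $Y$ exchanged, then $X$ is covered by at most $L^C$ sets $T\xi$ with $\xi\in X$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:matrix} follows from (a), with $\varphi(h)=\langle h\xi_0,\eta_0\rangle$, because $\langle s\xi_0,t\eta_0\rangle=\varphi(t^{-1}s)$ by~\eqref{eq:inv}.

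From now on we write $A\lesssim B$, or $B\gtrsim A$, if $A\le L^{O(1)}B$ with an exponent that depends only on $d$. We may assume that $n$ exceeds any fixed power of $L$, since otherwise the theorem holds with $H$ trivial.

For $t\in\R$, let the \emph{rank} $r(t)$ be the number of elements of $\Delta$ that are at most $t$. For an interval $I$ of indices and $\eta\in Y$, put
\[
\osc(I,\eta)=\max_{i\in I}r(\langle\xi_i,\eta\rangle)-\min_{i\in I}r(\langle\xi_i,\eta\rangle).
\]
By (H2), each element of $\Delta$ contributes at most $L$ to $\sum_i|r(\langle\xi_{i+1},\eta\rangle)-r(\langle\xi_i,\eta\rangle)|$. Hence, for every family of disjoint intervals $I$ and every $\eta\in Y$,
\begin{equation}\label{eq:var}
\sum_I\osc(I,\eta)\le L^2n .
\end{equation}

For a frame $\sigma$ in $\Omega_1$ and $u\ge0$, let $Z(\sigma,u)$ be the set of all $\eta\in\Omega_2$ whose inner products with $\sigma$ lie in $\Delta$ and have ranks within $u$ of each other. The \emph{height} of such an $\eta$ is the rank of its inner product with the first point of $\sigma$. By Lemma~\ref{lem:frame}, at most $(2u+1)^d$ elements of $Z(\sigma,u)$ have any given height. So
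\begin{equation}\label{eq:Z}
|Z(\sigma,u)|\le(2u+1)^dLn .
\end{equation}
Also, $Z(g\sigma,u)=gZ(\sigma,u)$ for $g\in\G$, by~\eqref{eq:inv}.

\paragraph{Step 1: Choosing frames.}
Put $w_0=\lceil8L^2\rceil$ and $u=4L^3w_0$. Split the indices of $X$ into intervals of length $w_0$, the last possibly shorter, and call them \emph{blocks}. There are at most $2n/w_0$ blocks. For a block $I$ and $\eta\in Y$, call $(I,\eta)$ \emph{good} if $\osc(I,\eta)\le u$ and more than $L$ indices $i\in I$ satisfy $\langle\xi_i,\eta\rangle\in\Delta$.

By~\eqref{eq:var}, the pairs $(I,\eta)$ that fail the first requirement account for at most $n\cdot w_0L^2n/u=n^2/(4L)$ of the pairs in (H3). Those that fail the second account for at most $(2n/w_0)nL\le n^2/(4L)$. Hence $\gtrsim n^2$ pairs $(I,\eta)$ are good.

If $(I,\eta)$ is good, then by (H1) the block $I$ contains a frame $\sigma$ with $\eta\in Z(\sigma,u)$. A block contains at most $w_0^{d+1}\lesssim1$ frames. We take the most frequently used frame in each block, and then discard the blocks in which it is used rarely. This leaves $\gtrsim n$ \emph{selected} blocks $I$, each with a frame $\sigma_I$, such that
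\begin{equation}\label{eq:YI}
Y_I:=Y\cap Z(\sigma_I,u)\quad\text{has size}\quad|Y_I|\gtrsim n .
\end{equation}
Fix any frame $\sigma_*$ in $\Omega_1$, and define $g_I\in\G$ by $\sigma_I=g_I\sigma_*$. The elements $g_I$ are distinct, and $g_I^{-1}Y_I\subset Z:=Z(\sigma_*,u)$.

\paragraph{Step 2: The frames have few quotients.}
Let $w\le n$ be a positive multiple of $w_0$, to be fixed at the end of this step. Until then, the implied constants do not depend on $w$. Split the indices into at most $2n/w$ intervals $J$ of length $w$, the last possibly shorter, so that each is a union of blocks.

By~\eqref{eq:var}, at most $L^2n^2/(Kw)$ pairs $(J,\eta)$ have $\osc(J,\eta)>Kw$. They account for at most $L^2n^2/K$ pairs $(I,\eta)$ with $I\subset J$. So for a suitable $K\lesssim1$ the sets
\[
Y_I'=\{\eta\in Y_I:\osc(J,\eta)\le Kw\},\qquad\text{where }J\supset I,
\]
still have total size $\gtrsim n^2$. Fix an interval $J$ with $\sum_{I\subset J}|Y_I'|\gtrsim nw$, the sum being over selected blocks. By the Cauchy--Schwarz inequality,
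\[
\sum_{I,I'\subset J}|Y'_I\cap Y'_{I'}|\gtrsim nw^2 .
\]
This sum has at most $w^2$ terms, each at most $n$. Hence there is $k\gtrsim n$ such that $\gtrsim w^2$ pairs $(I,I')$ satisfy $|Y'_I\cap Y'_{I'}|\ge k$. Let $Q$ be the set of quotients $g_{I'}^{-1}g_I$ of these pairs.

For each $\rho\in Q$ fix one such pair $(I,I')$ with $\rho=g_{I'}^{-1}g_I$, and put
\[
E_\rho=\{(g_I^{-1}\eta,\,g_{I'}^{-1}\eta):\eta\in Y'_I\cap Y'_{I'}\}.
\]
This set has at least $k$ elements, all of the form $(z,\rho z)$. The heights of $g_I^{-1}\eta$ and $g_{I'}^{-1}\eta$ in $Z$ are the ranks of the inner products of $\eta$ with the first points of $\sigma_I$ and $\sigma_{I'}$. They differ by at most $\osc(J,\eta)\le Kw$. So $E_\rho$ is contained in the set $\Pi$ of pairs in $Z\times Z$ whose heights differ by at most $Kw$. By~\eqref{eq:Z} and the bound on the number of elements of each height, $|\Pi|\lesssim nw$.

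Suppose that $|E_\rho\cap E_{\rho'}|>L$. Then $\rho$ and $\rho'$ agree on more than $L$ points of $g_I^{-1}Y$. By (H1) and~\eqref{eq:form}, these points contain a frame, so $\rho=\rho'$ by Lemma~\ref{lem:frame}. Thus distinct sets $E_\rho$ share at most $L$ elements.

Since $k\gtrsim n$ and $|\Pi|\lesssim nw$, there is $K'\lesssim1$ such that $k^2\ge2L|\Pi|$ whenever $w\le n/K'$. Let $w$ be the largest multiple of $w_0$ in this range, so that $w\gtrsim n$. Lemma~\ref{lem:pack} gives $|Q|\lesssim n$.

Let $\Gamma$ be the set of all the elements $g_I$. We have shown that $\gtrsim n^2$ pairs of elements of $\Gamma$ have their quotient in a set of size $\lesssim n$. By the Cauchy--Schwarz inequality, the equation $g_1^{-1}g_2=g_3^{-1}g_4$ has $\gtrsim n^3$ solutions in $\Gamma$.

\paragraph{Step 3: A nilpotent group.}
By Theorem~\ref{thm:bsg}, there are an $L^{O(1)}$-approximate group $\A\subset\G$ with $|\A|\lesssim n$ and an element $g$ with $|\Gamma\cap\A g|\gtrsim n$. In particular, $|\A^{32}|\lesssim n$. By Theorem~\ref{thm:bgt}, $\gtrsim n$ elements of $\Gamma\cap\A g$ lie in a single right coset of a nilpotent group $N$. Let $g_0$ be one of them, and multiply them all on the right by $g_0^{-1}$. We obtain a set
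\[
A\subset\A^2\cap N,\qquad|A|\gtrsim n,
\]
such that the frames $a\sigma$, for $a\in A$ and $\sigma:=g_0\sigma_*$, are distinct frames of the form $\sigma_I$. Let $\xi$ be the first point of $\sigma$. The points $a\xi$ lie in different blocks of $X$, so they are distinct.

\paragraph{Step 4: An abelian group.}
\begin{lemma}\label{lem:round}
Let $B\subset A$ with $|B|\gtrsim n$. Then there exist $\lambda_1,\dots,\lambda_d\in BB^{-1}$, a point $\xi'\in\Omega_1$, and a set $B'\subset B$ with $|B'|\gtrsim n$, such that $(\xi',\lambda_1\xi',\dots,\lambda_d\xi')$ is a frame and every element of $B'B'^{-1}$ commutes with every $\lambda_k$.
\end{lemma}
\begin{proof}
Let $N_1=N$ and $N_{j+1}=[N_j,N]$ be the lower central series. Call $N_j$ \emph{rich} if one of its cosets contains more than $L$ elements of $B$. The group $N_1$ is rich, and the trivial group is not. So there is $j$ such that $N_j$ is rich and $N_{j+1}$ is not.

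By (H1), we can choose $b_0,\dots,b_d\in B$ in one coset of $N_j$ so that $(b_0\xi,\dots,b_d\xi)$ is a frame. Put $\xi'=b_0\xi$ and $\lambda_k=b_kb_0^{-1}\in N_j\cap\A^4$.

Let $W=N_{j+1}\cap\A^{12}$. Since $N_{j+1}$ is not rich, the product map $W\times B\to\A^{14}$ has fibers of size at most $L$. Hence $|W|\le L|\A^{14}|/|B|\lesssim1$. For every $b\in B$, the commutator $\lambda_k^{-1}b^{-1}\lambda_kb$ lies in $W$. Therefore the tuple $(b^{-1}\lambda_1b,\dots,b^{-1}\lambda_db)$ takes at most $|W|^d\lesssim1$ values, and it is constant on a set $B'\subset B$ of size $\gtrsim n$. For $b,b'\in B'$, the equality $b^{-1}\lambda_kb=b'^{-1}\lambda_kb'$ says that $b'b^{-1}$ commutes with $\lambda_k$.
\end{proof}

Apply the lemma to $A$, obtaining $\lambda_1,\dots,\lambda_d$ and a set $A'$. Apply it again to $A'$, obtaining $\mu_1,\dots,\mu_d\in A'A'^{-1}$ and a set $A''\subset A'$. Each $\mu_l$ commutes with each $\lambda_k$. By Lemma~\ref{lem:comm}, the common centralizer $H$ of these elements in $\G$ is abelian, and by construction $A''A''^{-1}\subset H$.

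Fix $a\in A''$, and put $S=A''a^{-1}$, $\sigma_0=a\sigma$, and $\xi_0=a\xi$. Then $S\subset H\cap\A^4$ and $|S|\gtrsim n$. Moreover, $(SS^{-1})^4\subset\A^{32}$ has size $\lesssim n$. The frames $s\sigma_0$, for $s\in S$, are distinct frames of the form $\sigma_I$, so $s\mapsto s\xi_0$ is an injection into $X$. These properties persist in any subset of $S$ of size $\gtrsim n$.

By~\eqref{eq:YI}, there are $\gtrsim n^2$ pairs $(s,\eta)\in S\times Y$ with $s^{-1}\eta\in Z(\sigma_0,u)$. By~\eqref{eq:Z}, $\gtrsim n$ of them give the same point $\eta_0=s^{-1}\eta$. Thus $s\eta_0\in Y$ for $\gtrsim n$ elements $s\in S$. If $s\eta_0=\eta$, then $\langle s\xi_0,\eta\rangle=\langle\xi_0,\eta_0\rangle$, so at most $L+1$ elements $s$ give the same $\eta$. After passing to a subset of $S$ of size $\gtrsim n$, we obtain (a).

\paragraph{Step 5: Covering $Y$.}
Assume now that all the inner products lie in $\Delta$. Let $u'=2L^2n/|S|\lesssim1$, and fix $\eta\in Y$. The frames $s\sigma_0$ lie in different blocks. By~\eqref{eq:var}, for at least half of the elements $s\in S$ the block $I$ of $s\sigma_0$ has $\osc(I,\eta)\le u'$. For these $s$ we have $s^{-1}\eta\in Z(\sigma_0,u')$. The point $s^{-1}\eta$ determines the number $\langle\xi_0,s^{-1}\eta\rangle=\langle s\xi_0,\eta\rangle$, so it arises from at most $L+1$ elements $s$. Hence, for every $\eta\in Y$, the set
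\[
U_\eta=S^{-1}\eta\cap Z(\sigma_0,u')
\]
has size $\gtrsim n$.

Choose a maximal family $\eta_1,\dots,\eta_m\in Y$ for which the sets $U_{\eta_k}$ are pairwise disjoint. By~\eqref{eq:Z}, $m\lesssim1$. Every $U_\eta$ meets some $U_{\eta_k}$, and then $\eta\in SS^{-1}\eta_k$. This proves (b).

\paragraph{Step 6: Covering $X$.}
Under the assumption of (c), split $Y$ into blocks $I'$ of length $w_0$ as well, and define $\osc(I',\xi)$ for $\xi\in X$ in the same way. By (H3) we have $|Y|\ge n/L$, so there are $\gtrsim n$ full blocks. Choose a frame $\tau$ in each of them.

Let $s\in S$, let $I$ be the block of $s\sigma_0$, and let $\tau$ be the frame chosen in $I'$. Consider the matrix of inner products between $s\sigma_0$ and $\tau$. The rank of each entry differs from that of the first entry by at most
\[
q(s,\tau)=\osc(I',s\xi_0)+\sum_{\eta\in\tau}\osc(I,\eta).
\]
By~\eqref{eq:var} and its counterpart for $Y$, we have $\sum_{s,\tau}q(s,\tau)\le2L^2n^2$. So $\gtrsim n^2$ pairs $(s,\tau)$ have $q(s,\tau)\lesssim1$, and these pairs give $\lesssim n$ different matrices. By~\eqref{eq:inv} and Lemma~\ref{lem:frame}, the matrix determines the frame $s^{-1}\tau$. Therefore $\gtrsim n$ pairs give the same frame $\tau_0=s^{-1}\tau$.

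We have found a set $S'\subset S$ of size $\gtrsim n$ such that the frames $s\tau_0$, for $s\in S'$, lie in different blocks of $Y$. Step 5, with the two sides exchanged, now covers $X$ by $\lesssim1$ sets $S'S'^{-1}\xi\subset T\xi$. This proves (c) and completes the proof of Theorem~\ref{thm:core}.\hfill$\square$

\section{Proofs of the results on distances}\label{sec:dist}
For $p\in\R^d$, define its first and second \emph{lifts} by
\[
p^{(1)}=(p,\|p\|^2,1)\in\Omega_1,\qquad p^{(2)}=(-2p,1,\|p\|^2)\in\Omega_2 .
\]
Then $\langle p^{(1)},q^{(2)}\rangle=\|p-q\|^2$.

Let $p_1,p_2,\dots$ be points listed in order along a curve that meets every sphere centered at $q$ in at most $L$ points. If $t$ lies weakly between $\|p_i-q\|^2$ and $\|p_{i+1}-q\|^2$, then the closed arc from $p_i$ to $p_{i+1}$ contains a point at squared distance $t$ from $q$. Each point of the curve lies on at most two of these arcs. So the lifts satisfy (H2) with $2L$ in place of $L$, and we replace $L$ by $2L$ below without further comment. We always take $\Delta$ to be the set of squared distances.

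By~\eqref{eq:form}, each $h\in\G$ induces two affine maps $h_1,h_2$ of $\R^d$, where $h_i(p)$ is the point whose $i$th lift has the same position as $hp^{(i)}$. This gives two affine actions of $\G$ on $\R^d$. For suitable affine functions $\ell_1,\ell_2$, depending on $h$,
\begin{equation}\label{eq:lift}
hp^{(i)}=h_i(p)^{(i)}\quad\Longleftrightarrow\quad\|h_i(p)\|^2-\|p\|^2-\ell_i(p)=0 .
\end{equation}
The equation on the right has degree at most two in $p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:core} to the first lifts of $P_1$ and the second lifts of $P_2$. By (b) and (c), these sets are covered by $\lesssim1$ sets $Ta_k^{(1)}$ and $Tb_l^{(2)}$, respectively. Let $T_k$ be the set of $s\in T$ for which $sa_k^{(1)}$ is the lift of a point of $P_1$, and define $T'_l$ similarly. For $s\in T_k$ and $t\in T'_l$,
\[
\|s_1(a_k)-t_2(b_l)\|^2=\langle sa_k^{(1)},tb_l^{(2)}\rangle=\langle t^{-1}sa_k^{(1)},b_l^{(2)}\rangle ,
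\]
which depends only on $k$, $l$, and $t^{-1}s$. Finally, $|TT^{-1}|\le|T^4|\lesssim n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $P'$ be the set of points of $P$ on the curve, and let $C_1=C_1(d)$ be a large constant. We first arrange the following property.
\begin{quote}
$(*)$\quad A polynomial of degree at most two that vanishes at $n/L^{C_1}$ or more points of $P'$ vanishes on all of $P'$.
\end{quote}
If some polynomial violates $(*)$, replace $P'$ by its subset on which that polynomial vanishes, and replace $L$ by $L^{C_1}$. The hypotheses still hold. The space of polynomials of degree at most two that vanish on $P'$ grows each time, so the process stops within $\binom{d+2}2$ steps. We may assume that $n$ exceeds a large power of the final $L$, since otherwise we cover $P$ by single points. In particular, $P'$ affinely spans $\R^d$.

Apply Theorem~\ref{thm:core} with $X$ the first lifts of $P'$ and $Y$ the second lifts of all of $P$. By (b), some set $T\eta$ contains $\gtrsim n$ second lifts of points of $P'$. Choose $S_2\subset T$ of size $\gtrsim n$ so that $s\mapsto s\eta$ is an injection of $S_2$ into these lifts. Since $|SS_2^{-1}|\le|T^2|\lesssim n$, there is $t\in H$ for which $S_3=S\cap tS_2$ has size $\gtrsim n$. As $s$ ranges over $S_3$, the points $s\xi_0$ are distinct first lifts of points of $P'$, and the points $st^{-1}\eta$ are distinct second lifts of points of $P'$.

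Let $h$ be popular for $S_3$. For each $i=1,2$, it maps $\gtrsim n$ of the $i$th lifts of $P'$ to $i$th lifts. The exponent implicit here depends only on $d$, and we choose $C_1$ to exceed it. By $(*)$, the equations in~\eqref{eq:lift} then hold for all $p\in P'$. Together with~\eqref{eq:inv}, this gives
\[
\|h_1(p)-h_2(q)\|=\|p-q\|\qquad\text{for all }p,q\in P' .
\]
Taking $p=q$ shows that $h_1=h_2$ on $P'$, and hence on $\R^d$. This affine map preserves distances on an affinely spanning set, so it is an isometry. The polynomials in~\eqref{eq:lift} are then affine. As they vanish on $P'$, they vanish identically.

Let $H_0$ be the subgroup of those $h\in H$ that act on both lifts of every point of $\R^d$ as one and the same isometry. Such an $h$ is determined by its isometry, so $H_0$ is an abelian group of isometries. We have just shown that $H_0$ contains every popular element. By Lemma~\ref{lem:pop}, some coset of $H_0$ contains $\gtrsim n$ elements of $S$. Since $|TS|\le|T^2|\lesssim n$, it follows that $T$ meets $\lesssim1$ cosets of $H_0$.

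Split each of the sets $T\eta$ that cover $Y$ according to these cosets. Any two points in one part differ by an element of $T_0=T^2\cap H_0$. Choosing one point of $Y$ in each part that meets $Y$, we cover $P$ by $\lesssim1$ sets $T_0\cdot p$. Finally, $|T_0T_0^{-1}|\le|T^4|\lesssim n$.
\end{proof}

\begin{remark}\label{rem:curv}
Bounded total curvature is also enough to find structure. Let $P$ be the vertex set of a polygonal path whose turning angles sum to at most $L$. Some subpath with $\gtrsim n$ vertices turns by at most $1$ radian in total. Along it, the distance from any one of its vertices increases strictly in both directions. So if $P$ spans at most $Ln$ distances and has at most $L$ points on any hyperplane, then Theorem~\ref{thm:one} applies to the vertices of this subpath.
\end{remark}

\begin{remark}
In $\R^3$, a screw motion has a unique axis, and every isometry that commutes with it preserves that axis. So for $d=3$ Theorem~\ref{thm:one} has two outcomes. Either $P$ lies on at most $L^C$ coaxial circular cylinders (of radius possibly zero), or the translations form a subgroup of index at most two in $H$.
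\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:super}]
Suppose that there are at most $n^{1+c}$ distances, and put $L=2n^c$. Hyperplanes and spheres are quadrics, so Theorem~\ref{thm:core}(a) applies to the lifts of $P_1$ and $P_2$. If $c$ is small and $n$ is large, every quantity below that is $\gtrsim n$ exceeds $L$.

Let $H_0$ be the subgroup of those $h\in H$ that satisfy~\eqref{eq:lift} with $i=1$ for all $p\in\R^d$. For such $h$ the function $\|h_1(p)\|^2-\|p\|^2$ is affine, so $h_1$ is an isometry. An element that is popular for $S$ satisfies~\eqref{eq:lift} at $\gtrsim n$ points of $P_1$. These points do not lie on a quadric, so the element belongs to $H_0$. By Lemma~\ref{lem:pop}, there is a popular $h\ne1$, and $\gtrsim n$ points of $P_1$ lie in a single orbit of $H_0$.

Since $H_0$ acts by commuting isometries, $\|h_1(p)-p\|^2$ is constant on that orbit. These points again do not lie on a quadric, so this polynomial is constant on $\R^d$. Hence $h_1$ is a translation. Because $h\ne1$ is popular, it moves $\gtrsim n$ points of $P_1$ to other points of $P_1$. The curve thus meets a nontrivial translate of itself in more than $L$ points, a contradiction.
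\end{proof}

\section{Discussion}\label{sec:discussion}
Two examples show why our conclusions are not phrased in terms of helices.

\paragraph{The actions in Theorem~\ref{thm:main} need not be isometric.}
Identify $\R^8$ with $\C^4$, and for $|z|=|w|=1$ put
\[
a(z)=(z+z^2,\ z^2,\ z^3-z^4,\ z^4),\qquad b(w)=(w,\ w^2-w,\ w^3,\ w^3+w^4).
\]
These are irreducible algebraic curves, and neither lies in a hyperplane. We have $\|a(z)\|^2=\|b(w)\|^2=6$, and
\[
\|a(z)-b(w)\|^2=12-2\,\mathrm{Re}\sum_{k=1}^4(z\bar w)^k .
\]
Letting $z$ and $w$ range over the $n$th roots of unity gives two $n$-point sets that span at most $n$ distances. The roots of unity act linearly on each curve. But the squared curvature of $a$ is $346/30^2$ at $z=1$ and $906/70^2$ at $z=-1$, so $a$ is not a helix. In particular, the conjecture of~\cite{BR} quoted in the introduction needs affine actions in place of isometric ones.

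\paragraph{The group in Theorem~\ref{thm:one} need not be one-dimensional.}
Let $r_j$ be the residue of $j$ modulo $\lfloor\sqrt n\rfloor$, let $\delta>0$ be very small and outside $\mathbb Q(\pi)$, and put
\[
p_j=\big(\cos(j/n),\ \sin(j/n),\ j/n+\delta r_j\big),\qquad j=1,\dots,n .
\]
These points are a small perturbation of points on a short helical arc. So no four are coplanar, and the path through them turns by less than $1$ radian. For each value of $j-j'$ there are at most two values of $r_j-r_{j'}$, so they span at most $2n$ distances.

Suppose that three of the points lie on a helix of the form $\theta\equiv cz+c'\pmod{2\pi}$ on the unit cylinder. Eliminating $c$ and $c'$, and using that $\delta\notin\mathbb Q(\pi)$ and $\pi\notin\mathbb Q$, we find that the three pairs $(j,r_j)$ are collinear. These pairs lie in a sheared $O(\sqrt n)\times O(\sqrt n)$ grid. Hence each such helix contains only $O(\sqrt n)$ of the points. This phenomenon does not occur on constant-degree algebraic curves.

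\medskip
The curve enters our proof only through condition (H2). We believe that it is not needed.

\begin{conj}\label{conj}
Theorem~\ref{thm:one} remains true without the assumption that some of the points lie on a curve.
\end{conj}

For $d=2$ this would imply that $n$ points with no three on a line and no four on a circle span superlinearly many distances, which is an old problem of Erd\H os (see~\cite[Section 3]{Sheffer}). Indeed, for bounded $L$ a group of rotations gives many points on a circle. A group of translations gives a large set of bounded doubling, which contains a three-term progression.

\end{document}
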